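\documentclass{svjour3}
\smartqed
\usepackage{amsmath,amssymb}
\journalname{General Relativity and Gravitation}
\begin{document}
\title{A closed-form solution for galactic disks with Yukawian gravitational potential, and a limit on the graviton mass that needs no halo model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Closed-form solution for Yukawian disks}
\institute{}
\maketitle

\begin{abstract}
We obtain in closed form the rotation curve of a thin exponential disk of scale length $b$ for a Yukawa potential of any range $\lambda$. It is Freeman's Newtonian formula, with the Bessel functions $I$ evaluated at $(r/2)(1/b-1/\lambda)$ and the functions $K$ at $(r/2)(1/b+1/\lambda)$. Closed forms also follow for a complete set of disks, axisymmetric or not. The field off the plane and the rotation curve of a thick disk reduce to single non-oscillating integrals. The integral solution given by de Araujo and Miranda in 2007 turns out to describe a surface density that grows without bound. We then show that, for every $\lambda$, a suitable dark halo reproduces any Newtonian equilibrium exactly, so that the kinematics of a galaxy or cluster cannot alone limit the graviton mass $m_{\rm g}$. Cosmic voids escape this degeneracy, and we derive for them an inequality that holds for any non-negative matter density. With a published void lensing profile it gives the estimate $\lambda\gtrsim6$ Mpc, or $m_{\rm g}\lesssim2\times10^{-63}\,{\rm g}$.
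\end{abstract}

\section{Introduction}
\label{intro}

Many alternatives to general relativity contain a massive field, and in the weak field limit such a field produces a potential of the Yukawa type \cite{derham}. Potentials of this kind have long been compared with the rotation curves of galaxies (e.g., Refs. \cite{sanders,cardone,almeida,hassan}).

Recall that the Yukawian potential of a point mass $m$ at a distance $s$ is
\begin{equation}\label{pm}
\phi=-\frac{Gm}{s}\,e^{-s/\lambda},
\end{equation}
and that the corresponding field equation is
\begin{equation}\label{fe}
\left(\nabla^{2}-\frac{1}{\lambda^{2}}\right)\phi=4\pi G\rho .
\end{equation}
By the maximum principle, Eq.~(\ref{fe}) has at most one solution that vanishes at infinity. For a graviton of mass $m_{\rm g}$ the range is $\lambda=\hbar/(m_{\rm g}c)$.

The first aim of this paper is to solve Eq.~(\ref{fe}) for an exponential disk. In Newtonian gravity Freeman \cite{free70} found the rotation curve in closed form, using the method of Toomre \cite{toom63}. For the Yukawian case de Araujo and Miranda \cite{am07} proposed a pair of integrals, which they evaluated numerically. A closed form is known for the spherical Navarro--Frenk--White halo (see Ref. \cite{almeida}), but we know of none for the disk. The recent study of Hassan, Danarianto and Sulaksono \cite{hassan}, for example, computes the disk potential by quadrature and then differentiates it numerically. Our solution is Eq.~(\ref{main}).

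The second aim concerns the graviton mass. From the existence of disks, Ref. \cite{am07} inferred $m_{\rm g}\ll10^{-59}\,{\rm g}$, leaving the inclusion of a halo as an open problem. Stronger limits have been obtained from clusters and from large-scale structure \cite{goldhaber,rana,gupta,choudhury,loeb}, each with some assumption about how the dark matter is distributed. We ask what can be said without such an assumption.

In section 2 we derive the solution, and in section 3 we compare it with the Newtonian one and with that of Ref. \cite{am07}. Section 4 adds the halo, and section 5 gives the limit on $m_{\rm g}$. Section 6 contains the conclusions.

\section{The rotation curve of a Yukawian exponential disk in closed form}

Let $\rho=\mu\,\delta(z)$, let $r$ be the cylindrical radius, and write
\[
\beta=1/b,\qquad \eta=1/\lambda .
\]
The potential is even in $z$, and integration of Eq.~(\ref{fe}) across the plane gives
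\begin{equation}\label{jump}
\left(\frac{\partial\phi}{\partial z}\right)_{z=0^{+}}=2\pi G\mu .
\end{equation}
For an axisymmetric disk, Toomre's method \cite{toom63} starts from the transform $S(k)=\int_{0}^{\infty}J_{0}(kr)\mu(r)\,r\,dr$. It leads to
\begin{equation}\label{hankel}
\phi(r,z)=-2\pi G\int_{0}^{\infty}J_{0}(kr)\,S(k)\,\frac{e^{-\omega|z|}}{\omega}\,k\,dk,
\qquad \omega=\sqrt{k^{2}+\eta^{2}} .
\end{equation}
Each mode solves Eq.~(\ref{fe}) for $z\neq0$, and Eq.~(\ref{jump}) is the Fourier--Bessel theorem. The rotation curve is $v^{2}=r\,\partial\phi(r,0)/\partial r$.

For the exponential disk,
\begin{equation}\label{sd}
\mu(r)=\mu_{0}e^{-r/b},\qquad S(k)=\frac{\mu_{0}b^{2}}{(1+k^{2}b^{2})^{3/2}},
\end{equation}
whose mass is $M=2\pi\mu_{0}b^{2}$, Freeman's Newtonian result \cite{free70} is
\begin{equation}\label{nrc}
v_{\rm N}^{2}(r)=\pi G\mu_{0}\frac{r^{2}}{b}\,(I_{0}K_{0}-I_{1}K_{1}),
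\end{equation}
with all four modified Bessel functions taken at $r/2b$.

To treat finite $\lambda$ we convolve the density directly with Eq.~(\ref{pm}), after writing both as superpositions of Gaussians. This is the Schwinger parametrization familiar from field theory. We need the standard integral \cite{watson}
\begin{equation}\label{kint}
\int_{0}^{\infty}t^{\nu-1}e^{-\gamma^{2}t-d^{2}/4t}\,dt
=2\left(\frac{d}{2\gamma}\right)^{\nu}K_{\nu}(\gamma d),\qquad \gamma,d>0 .
\end{equation}
The plane Gaussians $g_{t}(r)=e^{-r^{2}/4t}/(4\pi t)$ obey $g_{\sigma}*g_{t}=g_{\sigma+t}$, where $*$ is convolution in the plane. Equation~(\ref{kint}) with $\nu=-1/2$ gives
\begin{align}
\frac{e^{-\eta\sqrt{r^{2}+z^{2}}}}{\sqrt{r^{2}+z^{2}}}
&=2\sqrt{\pi}\int_{0}^{\infty}e^{-\eta^{2}\sigma-z^{2}/4\sigma}\,g_{\sigma}(r)\,\frac{d\sigma}{\sqrt{\sigma}},
\label{gker}\\
\frac{e^{-\beta r}}{r}
&=2\sqrt{\pi}\int_{0}^{\infty}e^{-\beta^{2}t}\,g_{t}(r)\,\frac{dt}{\sqrt{t}} .
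\label{gden}
\end{align}

It costs no more to treat a whole family of disks. With $\zeta=x+iy$, let
\begin{equation}\label{fam}
\mu_{\ell n}=\zeta^{\ell}\,r^{n-1}e^{-\beta r}=(-\partial_{\beta})^{n}\mu_{\ell0},
\qquad \ell,n=0,1,2,\dots
\end{equation}
The real and imaginary parts have azimuthal wave number $\ell$, and the exponential disk is $\mu_{0}\,\mu_{01}$.

The operator $D=\partial_{x}+i\partial_{y}$ satisfies $D\zeta=0$ and $Dg_{t}=-\zeta g_{t}/2t$, so that $\zeta^{\ell}g_{t}=(-2t)^{\ell}D^{\ell}g_{t}$. Since $D$ commutes with convolution,
\[
g_{\sigma}*(\zeta^{\ell}g_{t})=\left(\frac{t}{\sigma+t}\right)^{\ell}\zeta^{\ell}g_{\sigma+t}.
\]
For $r>0$ all the integrals converge absolutely and may be interchanged. The potential of $\mu_{\ell0}$ is therefore
\begin{equation}
\phi_{\ell0}=-4\pi G\,\zeta^{\ell}\int_{0}^{\infty}\!\!\int_{0}^{\infty}
\left(\frac{t}{\sigma+t}\right)^{\ell}
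e^{-\eta^{2}\sigma-\beta^{2}t-z^{2}/4\sigma}\,g_{\sigma+t}(r)\,\frac{d\sigma\,dt}{\sqrt{\sigma t}} .
\end{equation}
We put $\sigma=T\sin^{2}\theta$ and $t=T\cos^{2}\theta$, so that $d\sigma\,dt/\sqrt{\sigma t}=2\,dT\,d\theta$. The integral over $T$ is Eq.~(\ref{kint}) with $\nu=0$, and we obtain
\begin{equation}\label{space}
\phi_{\ell n}=-4G\,\zeta^{\ell}\,(-\partial_{\beta})^{n}\int_{0}^{\pi/2}\cos^{2\ell}\theta\;K_{0}(\gamma d)\,d\theta ,
\end{equation}
where
\begin{equation}\label{gd}
\gamma^{2}=\beta^{2}\cos^{2}\theta+\eta^{2}\sin^{2}\theta,\qquad
d^{2}=r^{2}+\frac{z^{2}}{\sin^{2}\theta}.
\end{equation}
This gives the potential at any height $z$.

In the plane the last integral can also be done. Define
\begin{equation}\label{ypm}
y_{\pm}=\frac{r}{2}\left(\frac{1}{b}\pm\frac{1}{\lambda}\right),
\end{equation}
so that $(\gamma r)^{2}=y_{+}^{2}+y_{-}^{2}+2y_{+}y_{-}\cos2\theta$ and $|y_{-}|<y_{+}$. Graf's addition theorem (Ref. \cite{watson}, Sect. 11.3) states that, for real $P$, $Q$ and $\chi$ with $|Q|<P$,
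\begin{equation}
K_{0}\left(\sqrt{P^{2}+Q^{2}-2PQ\cos\chi}\right)=\sum_{j=-\infty}^{\infty}I_{j}(Q)K_{j}(P)\cos j\chi .
\end{equation}
We take $P=y_{+}$, $Q=y_{-}$ and $\chi=\pi-2\theta$. By the binomial theorem, the integral of $\cos^{2\ell}\theta\cos2j\theta$ over $[0,\pi/2]$ is $(\pi/2)\,4^{-\ell}\binom{2\ell}{\ell+j}$ for $|j|\leq\ell$ and zero otherwise. Hence
\begin{equation}\label{plane}
\phi_{\ell n}\big|_{z=0}=-\frac{2\pi G}{4^{\ell}}\,\zeta^{\ell}\,(-\partial_{\beta})^{n}
\sum_{j=-\ell}^{\ell}(-1)^{j}\binom{2\ell}{\ell+j}I_{j}(y_{-})K_{j}(y_{+}) .
\end{equation}
For $\ell=n=0$ this is equivalent, through Eq.~(\ref{hankel}), to the tabulated Hankel transform of a product $I_{0}K_{0}$ (Ref. \cite{gr}, Sect. 6.522).

For the exponential disk we set $\ell=0$, $n=1$ and use $\partial_{\beta}y_{\pm}=r/2$, which gives
\begin{equation}\label{pot}
\phi(r,0)=-\pi G\mu_{0}\,r\left[I_{0}(y_{-})K_{1}(y_{+})-I_{1}(y_{-})K_{0}(y_{+})\right].
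\end{equation}
We differentiate with $I_{0}'=I_{1}$, $K_{0}'=-K_{1}$, $(yI_{1})'=yI_{0}$ and $(yK_{1})'=-yK_{0}$. The four terms combine through $y_{+}+y_{-}=r/b$, and the rotation curve is
\begin{equation}\label{main}
\boxed{\;v^{2}(r)=\pi G\mu_{0}\frac{r^{2}}{b}\left[I_{0}(y_{-})K_{0}(y_{+})-I_{1}(y_{-})K_{1}(y_{+})\right].\;}
\end{equation}
It holds for all $b$ and $\lambda$. When $\lambda<b$ the argument $y_{-}$ is negative, and one recalls that $I_{0}$ is even and $I_{1}$ is odd. In theories where a Yukawa term of relative strength $\xi$ is added to the Newtonian potential, the squared velocity is $v_{\rm N}^{2}+\xi v^{2}$.

For $\lambda\to\infty$ both arguments tend to $r/2b$ and we recover Eq.~(\ref{nrc}). As a second check, Eq.~(\ref{pot}) tends to $-2\pi G\mu_{0}/(\beta+\eta)$ as $r\to0$, which is the value found by integrating Eq.~(\ref{pm}) directly.

Equation~(\ref{plane}) also covers disks with bars, arms or arbitrary radial profiles. With $L$ denoting the Laguerre polynomials, the functions $\zeta^{\ell}L_{n}^{(2\ell+1)}(2\beta r)e^{-\beta r}$ and their complex conjugates form an orthogonal basis of the square-integrable functions on the plane. Each is a finite combination of the densities (\ref{fam}) or of their conjugates. Moreover, the plane Fourier transforms are related by $\hat\phi=-2\pi G\hat\mu/\omega$, so Parseval's theorem gives
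\begin{equation}
\int_{z=0}\left(|\partial_{x}\phi|^{2}+|\partial_{y}\phi|^{2}+\eta^{2}|\phi|^{2}\right)dx\,dy=(2\pi G)^{2}\int|\mu|^{2}\,dx\,dy .
\end{equation}
Applied to the remainder of the expansion, this shows that the series for the force converges in the mean square, uniformly in $\lambda$.

Finally, consider the thick disk $\rho=\mu(r)e^{-|z|/z_{0}}/2z_{0}$. Averaging over its layers replaces $1/\omega$ in the midplane value of Eq.~(\ref{hankel}) by
\[
\frac{1}{\omega(1+z_{0}\omega)}=\frac{1}{\omega}-\frac{z_{0}}{1+z_{0}\omega}
=\frac{1}{\omega}-\int_{0}^{1}\frac{du}{\sqrt{\omega^{2}+(u^{-2}-1)/z_{0}^{2}}} .
\]
The integrand is the thin-disk kernel for a shorter range. Writing $v^{2}(r;\lambda)$ for Eq.~(\ref{main}), we thus have
\begin{equation}\label{thick}
v_{\rm thick}^{2}(r)=v^{2}(r;\lambda)-\int_{0}^{1}v^{2}(r;\lambda_{u})\,du,\qquad
\frac{1}{\lambda_{u}^{2}}=\frac{1}{\lambda^{2}}+\frac{1-u^{2}}{u^{2}z_{0}^{2}} .
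\end{equation}

\section{Yukawian versus Newtonian disk without a halo}

The general behavior is easiest to read from Eq.~(\ref{space}). Taking $\ell=0$, $n=1$ and differentiating under the integral, we find
\begin{equation}\label{pos}
v^{2}(r)=4G\mu_{0}\frac{r^{2}}{b}\int_{0}^{\pi/2}\cos^{2}\theta\;K_{0}(\gamma r)\,d\theta .
\end{equation}
The function $K_{0}$ is positive and decreasing, and $\gamma$ increases with $\eta$. Therefore
\begin{equation}\label{order}
0<v^{2}(r)<v_{\rm N}^{2}(r)\qquad\mbox{for all } r>0,
\end{equation}
and at each radius the velocity of a given disk decreases strictly with $\alpha=b/\lambda$. At $r=2b$, for example, tabulated Bessel functions give $v/\sqrt{G\mu_{0}b}=1.56$, $1.40$, $1.20$ and $0.92$ for $\alpha=0$, $1/2$, $1$ and $2$.

The derivative of the bracket in Eq.~(\ref{main}) with respect to $\alpha$ is $-2\alpha I_{1}(y_{-})K_{1}(y_{+})/(1-\alpha^{2})$. At fixed $r/b$, then,
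\begin{equation}
v^{2}=v_{\rm N}^{2}-\frac{GM}{2\lambda^{2}}\,\frac{r^{2}}{b}\,
I_{1}\!\left(\frac{r}{2b}\right)K_{1}\!\left(\frac{r}{2b}\right)+O(\alpha^{3}).
\end{equation}
This is a third check. The first correction to the force in Eq.~(\ref{pm}) comes from the linear potential $-Gms/2\lambda^{2}$, and the term above agrees with Mannheim's rotation curve of an exponential disk for a linear potential \cite{mannheim}.

Equation~(\ref{order}) conflicts with Ref. \cite{am07}, where the rotation curve ends at a finite radius, interpreted as the size of the disk. In our sign convention, the potential used there is
\begin{equation}\label{old}
\tilde\phi=-2\pi G\int_{0}^{\infty}Z_{0}\left(\sqrt{|k^{2}-\eta^{2}|}\;r\right)S(k)\,e^{-k|z|}\,dk ,
\end{equation}
with $Z_{0}=J_{0}$ for $k\geq\eta$, $Z_{0}=I_{0}$ for $k<\eta$, and $S$ as in Eq.~(\ref{sd}). It does solve Eq.~(\ref{fe}) for $z\neq0$. Its surface density, however, is fixed by Eq.~(\ref{jump}). For $k\geq\eta$ we change the variable to $\sqrt{k^{2}-\eta^{2}}$ and invert the transform in Eq.~(\ref{sd}), which yields
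\begin{equation}\label{oldmu}
\frac{\tilde\mu(r)}{\mu_{0}}=\frac{e^{-\sqrt{1+\alpha^{2}}\;r/b}}{\sqrt{1+\alpha^{2}}}
+\int_{0}^{\alpha}I_{0}\left(\frac{r}{b}\sqrt{\alpha^{2}-u^{2}}\right)\frac{u\,du}{(1+u^{2})^{3/2}} .
\end{equation}
For every $\alpha>0$ the second term grows exponentially with $r$. Equation~(\ref{old}) is thus the potential of a shorter exponential disk plus a sheet whose density increases outwards without bound. The outward pull of this sheet is what drives $v^{2}$ through zero.

An isolated Yukawian disk does have a limiting radius, which is set by stability. Circular orbits are stable where $r^{2}v^{2}$ increases with $r$ \cite{bt}. From Eq.~(\ref{pos}),
\begin{equation}\label{stab}
\frac{d(r^{2}v^{2})}{dr}=4G\mu_{0}\frac{r^{3}}{b}\int_{0}^{\pi/2}\cos^{2}\theta\,
\left[4K_{0}(X)-XK_{1}(X)\right]d\theta,\qquad X=\gamma r .
\end{equation}
Now $XK_{0}<XK_{1}<(X+\tfrac12)K_{0}$. Indeed, the representation $e^{X}K_{0}(X)=\int_{0}^{\infty}e^{-u}[u(2X+u)]^{-1/2}du$ shows that $e^{X}K_{0}$ decreases while $\sqrt{X}e^{X}K_{0}$ increases. Since $\gamma$ lies between $1/b$ and $1/\lambda$, circular orbits are
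\begin{equation}
\mbox{stable for } r\leq\tfrac72\min(b,\lambda),\qquad
\mbox{unstable for } r\geq4\max(b,\lambda).
\end{equation}
A disk with no halo and with stable circular orbits at a radius $R\geq4b$ therefore requires $\lambda>R/4$.

\section{Yukawian versus Newtonian galaxy with a halo}

That an unknown halo can mask a Yukawa term has been noticed in fits of rotation curves \cite{platscher}, and the dependence of cluster limits on the mass model is recognized in Refs. \cite{derham,rana}. We now show that for Eq.~(\ref{fe}) the degeneracy is exact, for every $\lambda$ and every geometry.

Take any stationary Newtonian model of finite mass, with density $\rho_{\rm N}\geq0$ and a bounded potential $\phi_{\rm N}<0$ that vanishes at infinity. Then
\begin{equation}\label{deg}
\left(\nabla^{2}-\frac{1}{\lambda^{2}}\right)\phi_{\rm N}=4\pi G\,(\rho_{\rm N}+\rho_{\rm h}),
\qquad \rho_{\rm h}=\frac{|\phi_{\rm N}|}{4\pi G\lambda^{2}}>0 .
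\end{equation}
Thus $\phi_{\rm N}$ is also the Yukawian potential of the same system with an additional halo $\rho_{\rm h}$. All orbits are unchanged, and so the original components remain in equilibrium.

The added halo can be in equilibrium too. Give it the distribution function of a polytrope of index one \cite{bt},
\begin{equation}\label{df}
f=\frac{(-E)^{-1/2}}{8\sqrt{2}\,\pi^{3}G\lambda^{2}}\quad\mbox{for } E<0,\qquad f=0\quad\mbox{otherwise},
\end{equation}
where $E$ is the energy per unit mass. Being a function of $E$ alone, $f$ is stationary. Its density is
\[
4\pi\int_{\phi_{\rm N}}^{0}f\,\sqrt{2(E-\phi_{\rm N})}\;dE
=\frac{4\sqrt{2}\,\pi}{8\sqrt{2}\,\pi^{3}G\lambda^{2}}\;\frac{\pi}{2}\,|\phi_{\rm N}|=\rho_{\rm h},
\]
as required. Every such Newtonian equilibrium therefore has a self-consistent Yukawian counterpart with the same visible matter and the same kinematics. We make no claim about its collective stability. For $\lambda=10$ kpc and an escape speed of $500\,{\rm km\,s^{-1}}$, the added density is only $0.02\,M_{\odot}\,{\rm pc}^{-3}$.

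This halo has infinite mass, but a finite mass suffices to reproduce the potential in any bounded region. With $s$ the distance to the center, take $\phi=\max(\phi_{\rm N},-Ae^{-s/\lambda}/s)$. Both entries satisfy $(\nabla^{2}-\lambda^{-2})\phi\geq0$, and the maximum of two subsolutions is a subsolution, so the source of $\phi$ is non-negative. It has bounded support, because the second entry is the larger one at large $s$. For $A$ large enough, $\phi=\phi_{\rm N}$ in any prescribed ball.

A limit on $\lambda$ thus needs independent information on the amount of matter. The total mass $M_{\rm tot}$ is enough. The integral of $e^{-s/\lambda}/s$ over a plane at a distance $|z|$ from the source is $2\pi\lambda e^{-|z|/\lambda}$, so that
\[
-\int_{0}^{\infty}\phi(r,0)\,r\,dr=G\lambda\int\rho\,e^{-|z|/\lambda}\,d^{3}x\leq G\lambda M_{\rm tot}.
\]
Here $\phi$ is averaged in azimuth if the system is not axisymmetric. Integrating by parts and using $\phi<0$, we get, for every $R$,
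\begin{equation}\label{sum}
\int_{0}^{R}v^{2}\,r\,dr=R^{2}\phi(R,0)-2\int_{0}^{R}\phi(r,0)\,r\,dr\leq2GM_{\rm tot}\,\lambda .
\end{equation}
A curve that is flat out to $R$ gives $\lambda\geq v^{2}R^{2}/(4GM_{\rm tot})$, whatever the shape of the halo.

The constant in Eq.~(\ref{sum}) cannot be improved, since the thin exponential disk attains it as $R\to\infty$. For $\lambda=b$ this provides a fourth check on Eq.~(\ref{main}), which then reads $v^{2}=\pi G\mu_{0}(r^{2}/b)K_{0}(r/b)$. With $\int_{0}^{\infty}X^{3}K_{0}\,dX=4$, the left side of Eq.~(\ref{sum}) tends to $2GMb$.

\section{A limit on the graviton mass for an arbitrary distribution of dark matter}

Equation~(\ref{deg}) works because a potential well can always be deepened by adding matter. A potential hill can be raised only by removing matter, and no more can be removed than is there. This suggests looking at cosmic voids.

We make two physical assumptions, as in the lensing analysis of Ref. \cite{choudhury}. First, well inside the horizon the peculiar potential obeys Eq.~(\ref{fe}) in proper distances, with source $\rho-\bar\rho$, where $\bar\rho$ is the mean matter density. Second, this potential deflects light as it does in general relativity.

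The integral of $e^{-s/\lambda}/s$ over all space is $4\pi\lambda^{2}$. For any $\rho\geq0$, therefore,
\begin{equation}\label{ceil}
\phi({\bf x})=4\pi G\bar\rho\lambda^{2}
-G\int\rho({\bf x}')\,\frac{e^{-|{\bf x}-{\bf x}'|/\lambda}}{|{\bf x}-{\bf x}'|}\,d^{3}x'
\;\leq\;4\pi G\bar\rho\lambda^{2}.
\end{equation}
Equality is approached at the center of an empty region much larger than $\lambda$. The inequality holds at every point, so it also holds for the potential averaged over a stack of voids.

The height of the hill can be measured by lensing. Suppose that the stacked potential $\phi(s)$ is spherical and tends to zero at large $s$. Define $\delta_{\rm N}$ by $\nabla^{2}\phi=4\pi G\bar\rho\,\delta_{\rm N}$, and suppose that $s\,\delta_{\rm N}$ is integrable. This is the density contrast that a standard lensing analysis reports, whatever the true contrast may be. Integrating $(s\phi)''=4\pi G\bar\rho\,s\,\delta_{\rm N}$, we find
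\begin{equation}\label{height}
\phi(0)=-4\pi G\bar\rho\int_{0}^{\infty}\delta_{\rm N}(s)\,s\,ds .
\end{equation}

Let $\Sigma(R)$ be the projection of $\bar\rho\,\delta_{\rm N}$ along the line of sight. The tangential shear measures $\Delta\Sigma(R)=2R^{-2}\int_{0}^{R}\Sigma\,R'\,dR'-\Sigma(R)$. Exchanging the order of integration, and then using polar coordinates in a half plane, we have
\[
\int_{0}^{\infty}\Delta\Sigma\,dR=\int_{0}^{\infty}\Sigma\,dR=\pi\bar\rho\int_{0}^{\infty}\delta_{\rm N}\,s\,ds .
\]
Equations~(\ref{ceil}) and (\ref{height}) now give
\begin{equation}\label{void}
\boxed{\;\lambda^{2}\;\geq\;-\int_{0}^{\infty}\delta_{\rm N}(s)\,s\,ds
\;=\;-\frac{1}{\pi\bar\rho}\int_{0}^{\infty}\Delta\Sigma(R)\,dR .\;}
\end{equation}
No halo profile, galaxy bias, power spectrum or growth history enters this inequality.

Clampitt and Jain \cite{clampitt} measured $\Delta\Sigma$, with a signal-to-noise ratio of 7, around some $2\times10^{4}$ voids. These have comoving radii $R_{\rm v}$ of 15 to $55\,h^{-1}$ Mpc and redshifts of 0.16 to 0.37. Their best fit to the shear is
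\begin{equation}\label{fit}
\delta_{\rm N}=-0.50\left[1-(s/R_{*})^{3}\right]\quad\mbox{for } s<R_{*}=1.05\,R_{\rm v},
\end{equation}
with $\delta_{\rm N}=0$ outside. Equation~(\ref{void}) then gives $\lambda^{2}\geq0.15\,R_{*}^{2}$, that is, $\lambda\gtrsim0.4\,R_{\rm v}$.

The inequality holds separately for the voids of each size and redshift. It is therefore conservative to use the smallest proper radius in the sample, which for $h=0.7$ is $15/(0.7\times1.37)=15.6$ Mpc. We obtain
\begin{equation}\label{limit}
\lambda\gtrsim6\ {\rm Mpc},\qquad
m_{\rm g}\lesssim1\times10^{-30}\,{\rm eV}/c^{2}\simeq2\times10^{-63}\,{\rm g}.
\end{equation}

Equation~(\ref{void}) is exact under the stated assumptions. Equation~(\ref{limit}) is an estimate from a published fit, and we attach no confidence level to it. It adopts the standard value of $\bar\rho$, and it uses the fit beyond $2$--$3\,R_{\rm v}$, where the signal ceases to be significant. It also treats the stack as spherical, as Ref. \cite{clampitt} does. If the potential were stretched along the line of sight by a factor $q$, the signal at fixed $\phi(0)$ would be $q$ times larger and the limit on $\lambda$ would fall by $\sqrt{q}$. The voids in the sample have axis ratios below 3.

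\section{Discussion and conclusions}

We have found the Yukawian counterpart of Freeman's formula, Eq.~(\ref{main}). It is exact for every $b/\lambda$ and as easy to evaluate as the Newtonian one. It corrects the solution of Ref. \cite{am07}, and it removes the need for numerical integration of the disk in fits such as those of Ref. \cite{hassan}. Equations~(\ref{space}), (\ref{plane}) and (\ref{thick}) extend it to points off the plane, to a complete set of non-axisymmetric disks, and to thick disks.

The existence of disks does not by itself limit the graviton mass once a halo is allowed. The model of Eqs.~(\ref{deg}) and (\ref{df}) reproduces the Newtonian kinematics for any $\lambda$. A limit returns when the amount of matter is restricted, either by the total mass, as in Eq.~(\ref{sum}), or by the cosmic mean density, as in Eq.~(\ref{void}). The range in Eq.~(\ref{limit}) is about 600 times the scale of 10 kpc used in Ref. \cite{am07}. When comparing masses, one should note that some authors, including those of Ref. \cite{am07}, define the range with $2\pi\hbar$ in place of $\hbar$.

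The strongest earlier limit on a Yukawa potential known to us that needs no model of the dark matter comes from planetary ephemerides, $m_{\rm g}c^{2}\lesssim10^{-24}$ eV \cite{mariani}. Equation~(\ref{limit}) goes at least five orders of magnitude further, at the price of the cosmological assumptions of section 5.

We do not improve on the numerical values of the best model-dependent limits. These are $1.27\times10^{-30}$ eV from stacked clusters \cite{gupta}, $\lambda\gtrsim100$ Mpc from cosmic shear \cite{choudhury}, and $5\times10^{-32}$ eV from the convergence of the clustering dipole \cite{loeb}. They rely, respectively, on cluster masses calibrated in standard gravity, on an assumed matter power spectrum, and on galaxies tracing the mass. All limits of this kind, ours included, concern the linear equation (\ref{fe}). They need not apply to theories in which nonlinear effects are important on the scales considered \cite{derham}.

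It would be useful to evaluate the last integral in Eq.~(\ref{void}) directly from shear data and their covariance, which would supply a confidence level. At fixed depth the limit on $\lambda$ is proportional to the void radius. The voids recently measured in Ref. \cite{martin}, which were identified in three dimensions and have a mean radius of $40\,h^{-1}$ Mpc, are a natural sample for this purpose.

\end{document}
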